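\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cst}{\mathrm{C}^{*}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\newcommand{\lip}[2]{{}_{\cA}\langle #1\mid #2\rangle}
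\newcommand{\kb}[2]{\lvert #1\rangle\langle #2\rvert}
\newcommand{\bfp}[2]{\mathbin{{}_{#1}{\ast}_{#2}}}
\newcommand{\fix}{\medskip\noindent$\blacktriangleright$\kern 12pt\textbf{From now on}, }

\title{A short construction of the imprimitivity Fell bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A full Hilbert module implements a Morita equivalence between its coefficient algebra and exactly one $\cst$-algebra, namely its compact operators. Duwenig proved the analogue for Fell bundles over groupoids: a demi-equivalence $\cM$ for a saturated Fell bundle $\cB$ implements an equivalence between $\cB$ and exactly one Fell bundle, the \emph{imprimitivity Fell bundle} $\KK(\cM_{\cB})$. We give a short, self-contained proof that uses no tensor products, no quotient bundles, and no continuous sections. All fibres are realized inside one $\cst$-algebra, and a single elementary formula for the norm of a finite-rank operator yields both the topology and the uniqueness.
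\end{abstract}

\maketitle

\section{Introduction}

Let $\cH$ be a locally compact Hausdorff groupoid whose source map is open. Let $X$ be a \emph{principal $\cH$-space}: a locally compact Hausdorff space with a free and proper right $\cH$-action whose anchor map $\sigma\colon X\to\cH^{(0)}$ is a continuous open surjection. Then $\cH$ acts diagonally on
\[
 X\bfp{\sigma}{\sigma}X=\{(x,y)\in X\times X:\sigma(x)=\sigma(y)\}.
\]
We write $[x,y]$ for the orbit of $(x,y)$ and $\cG$ for the orbit space. This is the \emph{imprimitivity groupoid} of $X$. Its operations, and its left action on $X$ along the anchor map $\rho(x)=[x,x]$, are
\[
 [x,y][y,z]=[x,z],\qquad [x,y]^{-1}=[y,x],\qquad [x,y](yh)=xh .
\]
With equivalence of groupoids understood as in \cite{MRW}, the following is classical.

\begin{lemma}[{\cite[Proposition 2.12, Lemma 2.45, Proposition 2.47]{Wil19}}]\label{lem:gpd}
The orbit map $X\bfp{\sigma}{\sigma}X\to\cG$ is open, $\cG$ is a locally compact Hausdorff groupoid, and $X$ is a $(\cG,\cH)$-equivalence. If $X$ is a $(\cG',\cH)$-equivalence as well, then sending $[x,y]$ to the unique $g'\in\cG'$ with $g'y=x$ is an isomorphism $\cG\to\cG'$ of topological groupoids.
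\end{lemma}

In the same way, a full Hilbert module is an imprimitivity bimodule for its algebra of compact operators and, up to isomorphism, for no other \cite[Proposition 3.8]{RW}. Duwenig combined the two statements. She introduced \emph{demi-equivalences} (Definition~\ref{def:demi} below), which are one-sided versions of the Fell bundle equivalences of Muhly and Williams \cite{MW}, and proved the following.

\begin{theorem}[{\cite[Theorem 1.6]{Duw}}]\label{thm:main}
Let $\cH$ and $X$ be as above, let $\cB$ be a saturated Fell bundle over $\cH$, and let $\cM$ be a $\cB$-demi-equivalence over $X$. Then $\cM$ is an equivalence between $\cB$ and a saturated Fell bundle $\KK(\cM_{\cB})$ over $\cG$, with left inner product denoted by $\kb{m}{n}$. Whenever the given right-hand structure on $\cM$ is part of an $(\cA,\cB)$-equivalence, there is exactly one isomorphism of Fell bundles $\KK(\cM_{\cB})\to\cA$ with $\kb{m}{n}\mapsto\lip{m}{n}$.
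\end{theorem}

The proof in \cite{Duw}, which is the only one known to us, builds on the tensor products of bundles developed in \cite{DL}. It topologizes the spaces $M(x)\otimes M(y)^{\mathrm{op}}$ as a bundle over $X\bfp{\sigma}{\sigma}X$, constructs a continuous $\cH$-action on that bundle, and shows that the quotient is again a Banach bundle. The involution, the product, and the left action are each constructed upstairs, proved continuous, and pushed down, after which the axioms are verified.

For a group $X=\cH$, Abadie and Ferraro \cite[Section 3]{AF} had earlier described the fibres as spaces of operators on $\cM$ that shift its fibres, and we adopt their description. Their topology comes from the sections $g\mapsto\kb{\mu(gx)}{\nu(x)}$, where $x$ is fixed and $\mu,\nu$ are sections of $\cM$. These are not available in general, since $X\bfp{\sigma}{\sigma}X\to\cG$ need not have local sections.

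Our proof rests on the following observation. If $a=\sum_i\kb{m_i}{n_i}$ is a finite sum of rank-one operators over the same element of $\cG$, then
\begin{equation}\label{eq:norm}
 \norm{a}=\inf_{j\ge1}\Bigl(\sum\nolimits_i\norm{(aa^*)^jm_i}\,\norm{n_i}\Bigr)^{1/(2j+1)} .
\end{equation}
This is a direct consequence of the $\cst$-identity, and it does two jobs. First, the right-hand side is upper semicontinuous in the $m_i$ and $n_i$, even if the summands lie over \emph{different} representatives in $X\bfp{\sigma}{\sigma}X$. So we can topologize the bundle directly over $\cG$. Second, the formula holds in every Fell bundle that is equivalent to $\cB$ via $\cM$, while its right-hand side depends only on the demi-equivalence. This gives uniqueness.

\medskip

The paper is organized as follows. Section~\ref{sec:demi} recalls demi-equivalences. We construct $\KK(\cM_{\cB})$ in Section~\ref{sec:existence}, show that it is equivalent to $\cB$ in Section~\ref{sec:equivalence}, and prove uniqueness in Section~\ref{sec:uniqueness}. Section~\ref{sec:applications} records some by-products. Appendix~\ref{app} proves the general facts about Banach bundles that we need and is independent of Sections~\ref{sec:demi}--\ref{sec:applications}. No result of \cite{Duw}, \cite{DL}, or \cite{AF} is used.

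\subsection{Assumptions, conventions, and notation}\label{ssec:conventions}

An \emph{upper semicontinuous Banach bundle} is a continuous open\footnote{Openness is automatic when every point lies on a continuous section, as is the case for the bundles in \cite{Duw,DL}.} surjection $q\colon N\to Y$ whose fibres $N(y)$ are Banach spaces, such that
\begin{enumerate}[label=\textup{(USC\arabic*)},leftmargin=2cm]
\item\label{usc1} the norm is upper semicontinuous on $N$;
\item\label{usc2} addition $N\times_YN\to N$ is continuous;
\item\label{usc3} multiplication by each scalar is continuous; and
\item\label{usc4} if $q(n_\alpha)\to y$ and $\norm{n_\alpha}\to0$, then $n_\alpha\to0\in N(y)$.
\end{enumerate}
A \emph{Fell bundle} $\cB=(p\colon B\to\cH)$ is such a bundle with a continuous, bilinear, associative product $B(h)\times B(h')\to B(hh')$ and a continuous, conjugate-linear, anti-multiplicative involution $B(h)\to B(h^{-1})$. One requires $\norm{bb'}\le\norm{b}\norm{b'}$, $\norm{b^*b}=\norm{b}^2=\norm{b^*}^2$, and $b^*b\ge0$ in the $\cst$-algebra $B(s(h))$ for $b\in B(h)$. The bundle is \emph{saturated} if $B(h)B(h')$ always spans a dense subspace of $B(hh')$.\footnote{We prove this for $\KK(\cM_{\cB})$. Of $\cB$ we use only the case $h=h'^{-1}$, that is, fullness of its fibres.} An \emph{isomorphism} of Fell bundles is a homeomorphism that covers an isomorphism of topological groupoids, is linear and isometric on fibres, and preserves product and involution.

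Maps on a base space are also applied to elements of a bundle. Thus, for a bundle $\cM=(q\colon M\to X)$, we write $\sigma(m)=\sigma(q(m))$, $\rho(m)=\rho(q(m))$, and $[m,n]=[q(m),q(n)]$. A right \emph{action} of $\cB$ on $\cM$ is a continuous bilinear map $M\bfp{\sigma}{r}B\to M$ that covers the action on $X$ and satisfies $(mb)b'=m(bb')$ and $\norm{mb}\le\norm{m}\norm{b}$. Left actions are defined symmetrically. Given a Fell bundle $\cA$ over $\cG$, we call $\cM$ an \emph{$(\cA,\cB)$-equivalence} \cite[Definition 6.1]{MW} if
\begin{enumerate}[label=\textup{(FE\arabic*)},leftmargin=2cm]
\item\label{fe1} $\cA$ acts on the left, $\cB$ acts on the right, and the actions commute;
\item\label{fe2} there are continuous\footnote{As in \cite[Remark 2.3 and Section 5]{Duw}, continuity of the inner products is part of the definition.} sesquilinear inner products, $\lip{\cdot}{\cdot}$ on $M\bfp{\sigma}{\sigma}M$ and $\ip{\cdot}{\cdot}$ on $M\bfp{\rho}{\rho}M$, where the latter satisfies \ref{de2}--\ref{de5} below, $\lip{m}{n}\in A([m,n])$, and
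\[
 \lip{m}{n}^*=\lip{n}{m},\qquad a\,\lip{m}{n}=\lip{am}{n},\qquad \lip{m}{n}\,k=m\ip{n}{k};
\]
\item\label{fe3} each $M(x)$ is an $A(\rho(x))$--$B(\sigma(x))$-imprimitivity bimodule \cite[Definition 3.1]{RW}.
\end{enumerate}

Besides Lemma~\ref{lem:gpd}, we use only textbook facts. In a Hilbert module $\bE$ we have $\norm{\ip{\xi}{\eta}}\le\norm{\xi}\norm{\eta}$, and $\xi u_\alpha\to\xi$ for an approximate unit $(u_\alpha)$. The adjointable operators form a $\cst$-algebra $\LL(\bE)$, in which $T\ge0$ if $\ip{\xi}{T\xi}\ge0$ for all $\xi$. A uniformly bounded family of adjointable operators has an adjointable direct sum with the same bound. The two norms on an imprimitivity bimodule agree. For all of this, see \cite[Chapter 2 and Proposition 3.11]{RW}. Finally, finite products of open maps are open, and so is the pull-back $S\times_YZ\to Z$ of an open map $S\to Y$ along a continuous map $Z\to Y$.

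\section{Demi-equivalences}\label{sec:demi}

\begin{definition}[{\cite[Definition 2.1]{Duw}}]\label{def:demi}
Let $\cB=(p\colon B\to\cH)$ be a Fell bundle. A \emph{$\cB$-demi-equivalence} is an upper semicontinuous Banach bundle $\cM=(q\colon M\to X)$ together with maps
\[
 M\bfp{\sigma}{r}B\to M,\ (m,b)\mapsto mb,\qquad\text{and}\qquad M\bfp{\rho}{\rho}M\to B,\ (m,n)\mapsto\ip{m}{n},
\]
subject to the following conditions.
\begin{enumerate}[label=\textup{(DE\arabic*)},leftmargin=2cm]
\item\label{de1} $q(mb)=q(m)p(b)$.
\item\label{de2} $q(m)\,p(\ip{m}{n})=q(n)$.
\item\label{de3} The inner product is continuous, conjugate-linear in $m$, and linear in $n$.
\item\label{de4} $\ip{m}{nb}=\ip{m}{n}b$.
\item\label{de5} $\ip{m}{n}^*=\ip{n}{m}$.
\item\label{de6} $\ip{m}{m}\ge0$, with equality only for $m=0$.
\item\label{de7} $\norm{m}^2=\norm{\ip{m}{m}}$.
\item\label{de8} $\ip{M(x)}{M(x)}$ spans a dense subspace of $B(\sigma(x))$ for every $x\in X$.
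\end{enumerate}
\end{definition}

\fix $\cB$ is a saturated Fell bundle over $\cH$, and $\cM$ is a $\cB$-demi-equivalence over~$X$.

\begin{lemma}[cf.\ {\cite[Lemma 2.7]{AF}, \cite[Lemma 2.2]{Duw}}]\label{lem:basic}
The map $(m,b)\mapsto mb$ is an action of $\cB$ on $\cM$, and each $M(x)$ is a full Hilbert $B(\sigma(x))$-module. Moreover, $\ip{mb}{n}=b^*\ip{m}{n}$ and $\norm{\ip{m}{n}}\le\norm{m}\norm{n}$ whenever these expressions are defined.
\end{lemma}

\begin{proof}
The identity follows from \ref{de4} and \ref{de5}. It gives $\norm{mb}^2=\norm{b^*\ip{m}{m}b}\le\norm{m}^2\norm{b}^2$. By \ref{de6}, an element of a fibre is determined by its inner products with that fibre. So \ref{de4} transfers bilinearity and associativity from the product of $\cB$ to the map $(m,b)\mapsto mb$. Hence each $M(x)$ is a full Hilbert module. For $b=\ip{m}{n}$, the elements $n$ and $mb$ lie in the same fibre, so
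\[
 \norm{b}^2=\norm{\ip{n}{mb}}\le\norm{n}\norm{mb}\le\norm{n}\norm{m}\norm{b}.
\]
Finally, on the space of triples $(k,m,b)$ with $q(k)=q(m)p(b)$, the function
\[
 \norm{k-mb}^2=\norm{\ip{k}{k}-\ip{k}{m}b-b^*\ip{m}{k}+b^*\ip{m}{m}b}
\]
is upper semicontinuous. By Lemma~\ref{lem:tubes}\ref{tubes3}, the action is continuous.
\end{proof}

\section{The imprimitivity Fell bundle: Existence}\label{sec:existence}

Regard each $M(x)$ as a Hilbert module over the $c_0$-direct sum $\bigoplus_{u\in\cH^{(0)}}B(u)$, and form the Hilbert module
\[
 \bE\coloneqq\bigoplus\nolimits_{x\in X}M(x).
\]
The topology of $X$ plays no role here. Let $(m,n)\in M\bfp{\sigma}{\sigma}M$ and $g=[m,n]$. If $\rho(z)=s(g)$, then $k\mapsto m\ip{n}{k}$ maps $M(z)$ to $M(gz)$. By Lemma~\ref{lem:basic}, this map has norm at most $\norm{m}\norm{n}$ and has the adjoint $k'\mapsto n\ip{m}{k'}$. Since $z\mapsto gz$ is a bijection $\rho^{-1}(s(g))\to\rho^{-1}(r(g))$, the direct sum of these maps, extended by zero on the remaining summands, is an operator $\kb{m}{n}\in\LL(\bE)$. It is linear in $m$ and conjugate-linear in $n$, and
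\begin{equation}\label{eq:rankone}
 \bigl\lVert\kb{m}{n}\bigr\rVert\le\norm{m}\norm{n},\qquad \kb{m}{n}^*=\kb{n}{m}.
\end{equation}
Evaluating on the summands of $\bE$, we find
\begin{equation}\label{eq:rules}
 \kb{mb}{n}=\kb{m}{nb^*},\qquad \kb{m}{n}\,\kb{m'}{n'}=\kb{m\ip{n}{m'}}{n'}
\end{equation}
whenever both sides are defined. For $g\in\cG$, put
\[
 K(g)\coloneqq\overline{\operatorname{span}}\,\{\kb{m}{n}:[m,n]=g\}\subseteq\LL(\bE),
\]
and let $\cK=\KK(\cM_{\cB})$ be the bundle over $\cG$ with total space $K=\bigsqcup_gK(g)$.

By \eqref{eq:rankone} and \eqref{eq:rules}, we have $K(g)^*=K(g^{-1})$, and $K(g)K(g')\subseteq K(gg')$ for composable $g,g'$. In particular, the fibres over units are $\cst$-subalgebras of $\LL(\bE)$. So $\cK$ inherits from $\LL(\bE)$ every Fell bundle axiom that does not mention the topology. Furthermore, each $a\in K(g)$ maps $M(z)$ to $M(gz)$ when $\rho(z)=s(g)$, and for $m\in M(z)$ we have
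\begin{equation}\label{eq:module}
 a(mb)=(am)b,\qquad a\,\kb{m}{n}=\kb{am}{n}.
\end{equation}
Indeed, these statements hold for rank-one $a$, and they pass to sums and norm limits.

\begin{lemma}\label{lem:saturated}
For every $(x,y)\in X\bfp{\sigma}{\sigma}X$, the operators $\kb{m}{n}$ with $m\in M(x)$ and $n\in M(y)$ span a dense subspace of $K([x,y])$. Moreover, $\cK$ is saturated.
\end{lemma}

\begin{proof}
A generator of $K([x,y])$ has the form $\kb{m}{n}$ with $m\in M(xh)$ and $n\in M(yh)$ for some $h$. As $\cB$ is saturated, $m$ is a norm limit of sums of elements $mb^*c$ with $b,c\in B(h)$. Now $\kb{mb^*c}{n}=\kb{mb^*}{nc^*}$, where $mb^*\in M(x)$ and $nc^*\in M(y)$. This proves the first claim.

By \eqref{eq:rules}, $K([x,y])K([y,z])$ contains $\kb{m\ip{n}{n'}}{k}$ for all $m\in M(x)$, $n,n'\in M(y)$, and $k\in M(z)$. The elements $m\ip{n}{n'}$ span a dense subspace of $M(x)$ by \ref{de8}, so the second claim follows from the first.
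\end{proof}

We now prove the norm formula. We state it in a way that covers both $\cK$ and the bundle $\cA$ of Section~\ref{sec:uniqueness}.

\begin{lemma}\label{lem:norm}
Let $\cC$ satisfy the non-topological axioms of a Fell bundle over $\cG$ that acts on the left of $\cM$. For $(m,n)\in M\bfp{\sigma}{\sigma}M$, let $\theta(m,n)\in C([m,n])$ be given such that
\[
 c\,\theta(m,n)=\theta(cm,n)\qquad\text{and}\qquad\norm{\theta(m,n)}\le\norm{m}\norm{n}.
\]
Then \eqref{eq:norm} holds for each finite sum $a=\sum_i\theta(m_i,n_i)$ whose terms lie in one fibre of $\cC$.
\end{lemma}

\begin{proof}
The element $c=(aa^*)^ja$ satisfies $cc^*=(aa^*)^{2j+1}$, so $\norm{c}=\norm{a}^{2j+1}$. On the other hand, $c=\sum_i\theta((aa^*)^jm_i,n_i)$. Therefore
\[
 \norm{a}^{2j+1}\le\sum\nolimits_i\norm{(aa^*)^jm_i}\,\norm{n_i}\le\norm{a}^{2j}\sum\nolimits_i\norm{m_i}\,\norm{n_i}.
\]
Take $(2j+1)$-th roots and let $j\to\infty$.
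\end{proof}

To topologize $K$, we keep track of the ways in which its elements can be written as finite sums. Let $S_\ell\subseteq(M\bfp{\sigma}{\sigma}M)^\ell$ be the space of \emph{lists} $t=(m_i,n_i)_{i=1}^{\ell}$ for which $\pi(t)\coloneqq[m_i,n_i]$ does not depend on $i$. Let $S$ be the topological disjoint union of the $S_\ell$ for $\ell\ge1$. The map $\pi\colon S\to\cG$ is continuous and \emph{open}. For $S_1$, this holds because $q$ and the orbit map $X\bfp{\sigma}{\sigma}X\to\cG$ are open, and $S_\ell\to\cG$ is the pull-back of $S_1^\ell\to\cG^\ell$ to the diagonal.

For lists $t=(m_i,n_i)_i$ and $t'=(m'_j,n'_j)_j$, a fixed $\lambda\in\mathbb{C}$, and $k\in M$, define
\begin{align*}
 t^*&\coloneqq(n_i,m_i)_i,\\
 t+\lambda t'&\coloneqq\text{the list $t$ followed by }(\lambda m'_j,n'_j)_j&&\text{if }\pi(t)=\pi(t'),\\
 tt'&\coloneqq(m_i\ip{n_i}{m'_j},n'_j)_{i,j},\text{ ordered lexicographically,}&&\text{if }s(\pi(t))=r(\pi(t')),\\
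 tk&\coloneqq\textstyle\sum_im_i\ip{n_i}{k}\in M&&\text{if }s(\pi(t))=\rho(k).
\end{align*}
These four operations are continuous by \ref{de3} and Lemma~\ref{lem:basic}. By \eqref{eq:rankone} and \eqref{eq:rules}, the map
\[
 e\colon S\to K,\qquad e(t)\coloneqq\sum\nolimits_i\kb{m_i}{n_i}\in K(\pi(t)),
\]
satisfies
\begin{equation}\label{eq:e}
 e(t^*)=e(t)^*,\quad e(t+\lambda t')=e(t)+\lambda e(t'),\quad e(tt')=e(t)e(t'),\quad tk=e(t)k.
\end{equation}
Since $\pi$ is continuous and open and $e(S)$ is dense in each fibre, $e$ is a \emph{parametrization} of $K$ in the sense of Definition~\ref{def:param}.

\begin{theorem}\label{thm:Fell}
There is a topology on $K$ for which $\cK$ is a saturated Fell bundle over $\cG$ and $e$ is continuous.
\end{theorem}

\begin{proof}
By \eqref{eq:rankone} and \eqref{eq:module}, Lemma~\ref{lem:norm} applies to $\cK$. In view of \eqref{eq:e}, it says that
\begin{equation}\label{eq:normt}
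 \norm{e(t)}=\inf_{j\ge1}\Bigl(\sum\nolimits_i\norm{(tt^*)^jm_i}\,\norm{n_i}\Bigr)^{1/(2j+1)}\qquad\text{for }t=(m_i,n_i)_i,
\end{equation}
where $(tt^*)^jm_i$ is the result of applying the list $tt^*$ to $m_i$ a total of $j$ times. This element of $M$ depends continuously on $t\in S_\ell$. Finite sums, products, roots, and arbitrary infima of non-negative upper semicontinuous functions are upper semicontinuous. Hence so is $t\mapsto\norm{e(t)}$, and Proposition~\ref{prop:topology} makes $\cK$ an upper semicontinuous Banach bundle for which $e$ is continuous.

The maps $t\mapsto e(t)^*=e(t^*)$ and $(t,t')\mapsto e(t)e(t')=e(tt')$ are now continuous. By Proposition~\ref{prop:continuity} and Corollary~\ref{cor:bilinear}, so are the involution and the product of $\cK$. Saturation was shown in Lemma~\ref{lem:saturated}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:norm} is modelled on Gelfand's formula for the spectral radius. For a single Hilbert module, Kajiwara, Pinzari, and Watatani \cite{KPW} express the same norm through square roots of Gram matrices. In the arXiv version of \cite{Duw}, upper semicontinuity (Lemma 3.1 there) is deduced from the identity $\norm{\sum_i\kb{m_i}{m_i}}=\norm{\sum_i\ip{m_i}{m_i}}$ (Lemma A.1 there). That identity fails for an orthonormal basis of $\mathbb{C}^2$, where the two sides are $1$ and $2$. Formula \eqref{eq:normt} also repairs this step.
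\end{remark}

\section{Equivalence with the coefficient bundle}\label{sec:equivalence}

\begin{proposition}\label{prop:equivalence}
With the left action $(a,k)\mapsto ak$ by operators and the left inner product $(m,n)\mapsto\kb{m}{n}$, the bundle $\cM$ is a $(\cK,\cB)$-equivalence.
\end{proposition}

\begin{proof}
\ref{fe1} The right action was dealt with in Lemma~\ref{lem:basic}. The left action is bilinear, associative, and contractive because it comes from $\LL(\bE)$. It is continuous by Corollary~\ref{cor:bilinear}, applied to the parametrizations $e$ and $\mathrm{id}_M$, since $(t,k)\mapsto e(t)k=tk$ is continuous. The two actions commute by \eqref{eq:module}.

\ref{fe2} The left inner product is the restriction of $e$ to $S_1$, so it is continuous. The three identities hold by \eqref{eq:rankone}, by \eqref{eq:module}, and by the definition of $\kb{m}{n}$.

\ref{fe3} Let $m\in M(x)$. For $\xi=(\xi_z)_z\in\bE$ we have
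\[
 \bigl\langle\xi\bigm|\kb{m}{m}\,\xi\bigr\rangle=\sum_{\rho(z)=\rho(x)}\ip{m}{\xi_z}^*\ip{m}{\xi_z}\ge0 .
\]
So $\kb{m}{m}$ is positive in $\LL(\bE)$, and hence in $K(\rho(x))$. Its norm is $\norm{m}^2$, by \eqref{eq:rankone} and because $\norm{m\ip{m}{m}}=\norm{m}^3$. Thus $M(x)$ is a left Hilbert $K(\rho(x))$-module. It is full on the left by Lemma~\ref{lem:saturated} and on the right by \ref{de8}. Each of the two algebras acts by operators that are adjointable for the other's inner product: for $K(\rho(x))\subseteq\LL(\bE)$ this holds by construction, and for $B(\sigma(x))$ it is the first identity in \eqref{eq:rules}. The two inner products are compatible by \ref{fe2}.
\end{proof}

\section{The imprimitivity Fell bundle: Uniqueness}\label{sec:uniqueness}

\begin{proposition}\label{prop:unique}
Suppose that $\cM$, with its given right-hand structure, is an $(\cA,\cB)$-equivalence. Then there is exactly one isomorphism of Fell bundles $\Omega\colon\cK\to\cA$ with $\Omega(\kb{m}{n})=\lip{m}{n}$.
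\end{proposition}

\begin{proof}
By Lemma~\ref{lem:gpd}, we may identify the base of $\cA$ with $\cG$. Consider the continuous map
\[
 e'\colon S\to A,\qquad e'(t)\coloneqq\sum\nolimits_i\lip{m_i}{n_i}\in A(\pi(t)).
\]
By \ref{fe2}, we have $\lip{m}{n}\,\lip{m'}{n'}=\lip{m\ip{n}{m'}}{n'}$, and $e'$ satisfies all four identities in \eqref{eq:e}.

The image of $e'$ is dense in each fibre. Indeed, $a\in A([x,y])$ is the limit of $au_\alpha$, where $(u_\alpha)$ is an approximate unit of $A(\rho(y))$. By \ref{fe3}, each $u_\alpha$ is a limit of sums of elements $\lip{n}{n'}$ with $n,n'\in M(y)$, and $a\,\lip{n}{n'}=\lip{an}{n'}$. So $e'$ is a continuous parametrization of $A$.

Next, the Cauchy--Schwarz inequality in the imprimitivity bimodule that contains $m$ gives
\[
 \norm{\lip{m}{n}}^2=\norm{\lip{m}{n}\,\lip{n}{m}}=\norm{\lip{m\ip{n}{n}}{m}}\le\norm{m}^2\norm{n}^2 .
\]
Thus Lemma~\ref{lem:norm} applies to $\cA$ and shows that $\norm{e'(t)}$ also equals the right-hand side of \eqref{eq:normt}. That is,
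\[
 \norm{e'(t)}=\norm{e(t)}\qquad\text{for all }t\in S.
\]
Applying this to $t+(-1)t'$, we see that $e(t)\mapsto e'(t)$ is a well-defined linear isometry between dense subspaces of $K(g)$ and $A(g)$, for each $g$. These isometries extend to a bijection $\Omega\colon K\to A$, and no other map that is linear and isometric on fibres sends $\kb{m}{n}$ to $\lip{m}{n}$. By \eqref{eq:e} and density, $\Omega$ preserves product and involution. Since $\Omega\circ e=e'$ and $\Omega^{-1}\circ e'=e$, both $\Omega$ and $\Omega^{-1}$ are continuous by Proposition~\ref{prop:continuity}.
\end{proof}

Theorem~\ref{thm:Fell} and Propositions~\ref{prop:equivalence} and~\ref{prop:unique} together prove Theorem~\ref{thm:main}.

\section{Applications}\label{sec:applications}

The norm formula also recovers the description of the fibres in \cite{Duw}, where the compact operators from $M(y)$ to $M(x)$ appear in the form $M(x)\otimes_{B(\sigma(x))}M(y)^{\mathrm{op}}$.

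\begin{corollary}
For $(x,y)\in X\bfp{\sigma}{\sigma}X$, restriction to $M(y)$ is an isometric isomorphism from $K([x,y])$ onto $\KK_{B(\sigma(x))}(M(y),M(x))$.
\end{corollary}

\begin{proof}
Let $a=\sum_i\kb{m_i}{n_i}$ with $m_i\in M(x)$ and $n_i\in M(y)$, and let $a_0\colon M(y)\to M(x)$ be its restriction. Then $(aa^*)^jm_i=(a_0a_0^*)^jm_i$ has norm at most $\norm{a_0}^{2j}\norm{m_i}$, so \eqref{eq:norm} gives $\norm{a}\le\norm{a_0}\le\norm{a}$. The operators $a$ are dense in the domain by Lemma~\ref{lem:saturated}, and the operators $a_0$ are dense in the codomain by definition.
\end{proof}

\begin{remark}
In Sections~\ref{sec:demi}--\ref{sec:equivalence}, saturation of $\cB$ and Condition~\ref{de8} serve only to show that $\cK$ is saturated and that the modules $M(x)$ are full. Without these two hypotheses, $\cK$ is therefore still a Fell bundle over $\cG$, and \ref{fe1} and \ref{fe2} still hold. In particular, the construction applies to the unsaturated bundles over groups considered in \cite{AF}.
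\end{remark}

\appendix

\section{Upper semicontinuous Banach bundles}\label{app}

The standard way to topologize a Banach bundle uses tubes around sections, and is due to Fell \cite[II.13.18]{FD} and Hofmann \cite{Hof}. Proposition~\ref{prop:topology} adapts their argument, with the sections replaced by a space that is open over the base. Similarly, Proposition~\ref{prop:continuity} is a variant of the continuity criteria in \cite[II.13.16]{FD} and \cite[Proposition C.20]{Wil07}.

Let $q\colon N\to Y$ be a surjection from a set onto a topological space, with Banach spaces as fibres. Sums and differences are always taken within one fibre. For $C\subseteq N$ and $\epsilon>0$, put
\[
 C^\epsilon\coloneqq\{n\in N:\norm{n-c}<\epsilon\text{ for some }c\in C\text{ with }q(c)=q(n)\},
\]
so that $(C^\epsilon)^\delta\subseteq C^{\epsilon+\delta}$.

\begin{definition}\label{def:param}
A \emph{parametrization} of $N$ is a map $e\colon S\to N$ from a topological space such that $q\circ e$ is continuous and open and $e(S)$ meets every fibre in a norm-dense set. Its \emph{tubes} are the sets $e(U)^\epsilon$ with $U\subseteq S$ open and $\epsilon>0$.
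\end{definition}

For example, the identity map of an upper semicontinuous Banach bundle is a parametrization.

\begin{lemma}\label{lem:open}
Let $e\colon S\to N$ be a parametrization, and let $f\colon Z\to N$ be a map from a topological space such that $q\circ f$ is continuous. If $(t,z)\mapsto\norm{e(t)-f(z)}$ is upper semicontinuous on $S\times_YZ$, then the preimage under $f$ of each tube is open.
\end{lemma}

\begin{proof}
The set $f^{-1}(e(U)^\epsilon)$ is the image of the open set $\{(t,z):t\in U,\ \norm{e(t)-f(z)}<\epsilon\}$ under the projection $S\times_YZ\to Z$. This projection is open because $q\circ e$ is.
\end{proof}

\begin{lemma}\label{lem:tubes}
Suppose that $N$ is an upper semicontinuous Banach bundle.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{tubes1} The tubes of any continuous parametrization are open.
\item\label{tubes2} Each neighbourhood $W$ of a point $n$ contains $O^\epsilon$ for some open $O\ni n$ and $\epsilon>0$.
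\item\label{tubes3} A map $f\colon Z\to N$ is continuous if $q\circ f$ is continuous and $(n,z)\mapsto\norm{n-f(z)}$ is upper semicontinuous on $N\times_YZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{tubes1} This is Lemma~\ref{lem:open} with $f=\mathrm{id}_N$.

\ref{tubes2} Otherwise, there are nets $n_\alpha\to n$ and $n'_\alpha\notin W$, indexed by the pairs $(O,\epsilon)$, with $\norm{n'_\alpha-n_\alpha}\to0$. Then $n'_\alpha=n_\alpha+(n'_\alpha-n_\alpha)\to n$ by \ref{usc4} and \ref{usc2}, which is absurd.

\ref{tubes3} Combine \ref{tubes2} with Lemma~\ref{lem:open} for $e=\mathrm{id}_N$.
\end{proof}

\begin{proposition}\label{prop:topology}
Let $e\colon S\to N$ be a parametrization such that $t\mapsto\norm{e(t)}$ is upper semicontinuous. Assume that for each $\lambda\in\mathbb{C}$ there is a continuous map $S\times_YS\to S$, written $(t,t')\mapsto t+\lambda t'$, with $e(t+\lambda t')=e(t)+\lambda e(t')$. Then the tubes form a base for a topology in which $N$ is an upper semicontinuous Banach bundle and $e$ is continuous.
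\end{proposition}

\begin{proof}
Taking $\lambda=-1$, we see that Lemma~\ref{lem:open} applies to $f=e$. So tubes have open preimages under $e$. This has the following consequence.
\begin{itemize}[leftmargin=1.2cm]
\item[$(\ast)$] If $n$ lies in a tube $W$, then for all small $\delta>0$ there is an open set $V\subseteq S$ with $e(V)^\delta\subseteq W$ that contains every $t$ with $\norm{e(t)-n}<\delta$.
\end{itemize}
Indeed, if $W=e(U)^\epsilon$, then $n\in e(U)^{\epsilon-2\delta}$ for small $\delta$, and $V=e^{-1}(e(U)^{\epsilon-\delta})$ will do.

If $n$ lies in two tubes $W_1$ and $W_2$, apply $(\ast)$ to both with the same $\delta$. By density, $n\in e(V_1\cap V_2)^\delta\subseteq W_1\cap W_2$. As $N=e(S)^1$, the tubes form a base, and $e$ is continuous. The projection is open and continuous because $q(e(U)^\epsilon)=q(e(U))$ and $q^{-1}(Y')=e((q\circ e)^{-1}(Y'))^1$ for $Y'\subseteq Y$.

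\ref{usc1} By density, $\{n:\norm{n}<c\}$ is the union over $\delta>0$ of the tubes $e(\{t:\norm{e(t)}<c-\delta\})^\delta$.

\ref{usc2} and \ref{usc3} As $\lambda n=n+(\lambda-1)n$, it suffices to show that $(n,n')\mapsto n+\lambda n'$ is continuous for each $\lambda$. Let $W$ be a tube containing $n+\lambda n'$, take $\delta$ and $V$ from $(\ast)$ for this point, and put $\eta=\delta/(1+|\lambda|)$. Choose $t,t'$ with $\norm{e(t)-n}<\eta$ and $\norm{e(t')-n'}<\eta$. Then $t+\lambda t'\in V$, so $U+\lambda U'\subseteq V$ for some open sets $U\ni t$ and $U'\ni t'$. The tubes $e(U)^\eta\ni n$ and $e(U')^\eta\ni n'$ satisfy $e(U)^\eta+\lambda e(U')^\eta\subseteq e(V)^\delta\subseteq W$.

\ref{usc4} Suppose that $e(U)^\epsilon$ contains $0\in N(y)$. For small $\delta>0$, the open set $U'=\{t\in U:\norm{e(t)}<\epsilon-\delta\}$ contains a point over $y$. Then $q(e(U'))$ is a neighbourhood of $y$, and every $n$ over it with $\norm{n}<\delta$ lies in $e(U)^\epsilon$.
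\end{proof}

\begin{proposition}\label{prop:continuity}
Let $N$ and $N'$ be upper semicontinuous Banach bundles, and let $e\colon S\to N$ be a continuous parametrization. Suppose that $F\colon N\to N'$ maps fibres into fibres and that
\begin{equation}\label{eq:lip}
 \norm{F(n)-F(n')}\le(1+\norm{n}+\norm{n'})\,\norm{n-n'}
\end{equation}
for $n,n'$ in the same fibre. If $F\circ e$ is continuous, then so is $F$.
\end{proposition}

\begin{proof}
Fix $n_0\in N$ and put $R=\norm{n_0}+1$. By Lemma~\ref{lem:tubes}\ref{tubes2}, a given neighbourhood of $F(n_0)$ contains $O^{2\epsilon}$ for some open $O\ni F(n_0)$ and $\epsilon>0$. By \eqref{eq:lip}, there is $\delta>0$ such that
\[
 \norm{n}<R\ \text{ and }\ \norm{n-n'}<\delta\quad\Longrightarrow\quad\norm{F(n)-F(n')}<\epsilon .
\]
By Lemma~\ref{lem:tubes}\ref{tubes1}, the sets $U=(F\circ e)^{-1}(O^\epsilon)$ and $W=\{n\in e(U)^\delta:\norm{n}<R\}$ are open. Every $t$ with $\norm{e(t)-n_0}<\delta$ lies in $U$, so $n_0\in W$. Finally, $F(W)\subseteq(O^\epsilon)^\epsilon\subseteq O^{2\epsilon}$.
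\end{proof}

\begin{corollary}\label{cor:bilinear}
For $i=1,2$, let $N_i\to Y_i$ be an upper semicontinuous Banach bundle with a continuous parametrization $e_i$, and let $N$ be the part of $N_1\times N_2$ over a subspace $Y\subseteq Y_1\times Y_2$. Suppose that $F$ maps each fibre of $N$ bilinearly into a fibre of an upper semicontinuous Banach bundle $N'$, with $\norm{F(n_1,n_2)}\le\norm{n_1}\norm{n_2}$. If $(t_1,t_2)\mapsto F(e_1(t_1),e_2(t_2))$ is continuous on its domain, then $F$ is continuous.
\end{corollary}

\begin{proof}
With the maximum norm, $N$ is an upper semicontinuous Banach bundle over $Y$, and the restriction of $e_1\times e_2$ to the pairs over $Y$ is a continuous parametrization of it. Condition \eqref{eq:lip} follows from $F(n_1,n_2)-F(n_1',n_2')=F(n_1,n_2-n_2')+F(n_1-n_1',n_2')$.
\end{proof}

\end{document}
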